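# Large Deviations of Random Riccati Equations in Distributed Kalman Filtering: A Short Proof by Backward Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract**—Li, Kar, Moura, Poor, and Cui obtained Large Deviation (LD) upper and lower bounds for the invariant measure of the error covariance in the Modified Gossip Interactive Kalman Filter (M-GIKF), as the communication rate tends to infinity. This paper gives a short, self-contained proof. A single matrix inequality shows that the stationary covariance is a continuous function of the past observation patterns, on a set of pasts of full probability. The lower bound then follows from one cylinder set, and the upper bound from a finite cover by cylinder sets. The same argument constructs the invariant measure and shows that both rate functions are good. An example shows that the paths in the lower rate function must be taken in the graph of links actually used for swapping.

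## I. Introduction

### A. Background and Motivation

In the M-GIKF of [1], every sensor of a network runs a Kalman filter. Once per epoch, it swaps its filter state with a random neighbor and collects some of the other sensors' observations, through additional messages sent at rate $\gamma$. The error covariance at a uniformly chosen sensor converges in law to a measure $\mu^\gamma$. The main theorem of [1] bounds the exponential rate at which $\mu^\gamma$ concentrates at the centralized covariance $P^{\ast}$ as $\gamma\to\infty$.

Invariant measures of random Riccati equations have been constructed in several ways. In [2], the construction uses contraction in a Riemannian metric, and [3] applies this to intermittent observations of a controllable, observable system with invertible dynamics. In [4] and [5], it uses order-preserving, strongly sublinear random dynamical systems. Deviation estimates for intermittent observations were obtained in [6]. In [7], an LD principle is proved for iterated function systems that contract a compact space uniformly, a hypothesis not available here.

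The only proof of the LD theorem known to us is that of [1], which takes the invariant measure from the theory in [5] and follows the plan of [6]. It regularizes the rate functions, proves a truncation lemma for strings by induction on their weight, and establishes the upper bound for compact sets. It then proves exponential tightness, passes to closed sets, and finally shows that the regularization changed nothing.

We work instead on the space of past observation patterns, which is already compact. The steps just listed reduce to the two short arguments of Sections V-A and V-C. The only fact about Riccati operators that we need is Lemma 7, which is proved directly and allows singular system noise. No result of [1]–[7] is used.

The individual ideas have precedents. Backward iteration is the method of [8], [9], and coding maps defined by shrinking images are studied in [10]. Lemma 7 uses the duality of filtering and control [11] and an output injection estimate as in [12]. It also uses a device from predictive control [13], namely changing an optimal trajectory at a time when its state is small. Section V is in the spirit of the contraction principle [14] and its extension to discontinuous maps [15]. The event used for the lower bound is the one in [1] and [6].

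Section II describes the model, and Section III states the results. Section IV contains the intermediate results and constructs $\mu^\gamma$. Section V proves the LD theorem, Section VI gives the example, and Section VII concludes.

### B. Notation and Preliminaries

Let $\mathbb S_+^M$ be the cone of positive semidefinite $M\times M$ matrices, with its order $\preceq$, and let $I_M$ be the identity matrix. Norms are Euclidean for vectors and spectral for matrices. We put $\ln 0=-\infty$ and $\inf\emptyset=\infty$. A function $I:\mathbb S_+^M\to[0,\infty]$ is a *good rate function* if $\{I\le t\}$ is compact for every real $t$. Such a function is lower semicontinuous.

**Words:** The set of sensors is $V=\{1,\dots,N\}$. Its subsets are called *letters* and form the alphabet $\mathfrak P$. The *full letter* $V$ is written $\star$. A *word* is a finite, possibly empty, sequence $a=a_1\cdots a_r$ of letters.

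The space $\Omega=\mathfrak P^{\mathbb N}$ of infinite sequences is compact in the product topology. For $\omega\in\Omega$, let $\omega_{1:r}$ be its prefix of length $r$. The *cylinder* $[a]$ is the open set of sequences with prefix $a$. We write $a\star^m$ and $a\star^\infty$ for $a$ followed by $m$, or infinitely many, full letters.

## II. Distributed Kalman Filtering: Algorithm and Assumptions

### A. Problem Setup

**Signal/Observation Model:** The signal is a linear Gaussian system in $\mathbb R^M$ with dynamics matrix $F$ and noise covariance $Q\succeq0$. Sensor $n$ has observation matrix $C_n$ and positive definite noise covariance $R_n$. For a letter $j$, let $C_j$ be the stack of the $C_n$ with $n\in j$, and let $R_j$ be the corresponding block diagonal matrix. The Riccati operator of $j$ is

$$f_j(X)=FXF^T+Q-FXC_j^T\left(C_jXC_j^T+R_j\right)^{-1}C_jXF^T, \tag{1}$$

where the last term is absent if $j=\emptyset$. For a word $a$, put $f_a=f_{a_1}\circ\cdots\circ f_{a_r}$. Thus the first letter is the most recent one.

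**Communication Model:** The allowable links, including all self-loops, have adjacency matrix $\mathcal A$. In epoch $k$, sensor $n$ is paired with $\sigma_k(n)$, where the $\sigma_k$ are i.i.d. random involutions of $V$ that use only allowable links. The matrix $\overline A_{nm}=\mathbb P(\sigma_k(n)=m)$ is symmetric and stochastic. Let $\mathcal P_r$ be the set of *paths* $(n_1,\dots,n_r)$, meaning sequences with $\overline A_{n_in_{i+1}}>0$ for all $i<r$.

The assumptions keep their labels from [1].

**(C.1)** $\overline A$ is irreducible and aperiodic.

**(S.1)** The pair $(F,Q^{1/2})$ is stabilizable.

**(D.1)** For some path $(n_1,\dots,n_l)$ visiting every sensor, $\sum_{i=1}^{l}(F^{i-1})^TC_{n_i}^TC_{n_i}F^{i-1}$ is invertible.

The length $l$ is fixed throughout.

### B. Algorithm M-GIKF

Let $\mathcal I_k^n\ni n$ be the set of sensors whose observations reach sensor $n$ during epoch $k$. As in [1], dissemination restarts in each epoch, so the vectors $(\mathcal I_k^n)_{n\in V}$ are i.i.d. in $k$, and it is independent of the swaps. Put $q_n(j)=\mathbb P(\mathcal I_k^n=j)$, which depends on $\gamma$.

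**(E.3)** $q_n(\star)>0$ for all $n$.

**(E.4)** For all $n$ and all $j\ne\star$, there are constants $\underline q_n(j),\overline q_n(j)\in(0,\infty]$ such that

$$-\underline q_n(j)\le\liminf_{\gamma\to\infty}\frac1\gamma\ln q_n(j)\le\limsup_{\gamma\to\infty}\frac1\gamma\ln q_n(j)\le-\overline q_n(j). \tag{2}$$

Assumption (E.4) implies $q_n(\star)\to1$. Hence (E.3) holds for large $\gamma$, and (2) extends to $j=\star$ with $\underline q_n(\star)=\overline q_n(\star)=0$. Fix a real $\eta>0$ such that $\eta\le\overline q_n(j)\le\underline q_n(j)$ for all $n$ and all $j\neq\star$.

All sensors start from a common covariance $\widehat P_0$. Their error covariances satisfy

$$\widehat P_{k+1}^{\,n}=f_{\mathcal I_k^n}\big(\widehat P_k^{\,\sigma_k(n)}\big). \tag{3}$$

The paper [1] also considers the auxiliary sequence

$$\widetilde P(k+1)=f_{\mathcal I_k^{\tilde z(k)}}\big(\widetilde P(k)\big), \tag{4}$$

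where $\tilde z$ is a Markov chain with matrix $\overline A$ and uniform initial law. The chain, the dissemination, and $\widetilde P(0)$ are independent.

### C. A Backward Particle Representation

Let $z_1,z_2,\dots$ be a Markov chain with matrix $\overline A$ and uniform initial law. Given this chain, draw independent letters $\omega_i$ with laws $q_{z_i}$. The resulting law $\mathbb P_\gamma$ on $\Omega$ satisfies

$$\mathbb P_\gamma[a]=\frac1N\sum_{(n_1,\dots,n_r)\in\mathcal P_r}\ \prod_{i=1}^{r-1}\overline A_{n_in_{i+1}}\prod_{i=1}^{r}q_{n_i}(a_i),\qquad r\ge1. \tag{5}$$

**Proposition 1.** *Let $U$ be a uniform sensor, independent of everything else. Let $\omega$ have law $\mathbb P_\gamma$ and be independent of $\widetilde P(0)$. Then $\widehat P_k^{\,U}$ has the law of $f_{\omega_{1:k}}(\widehat P_0)$, and $\widetilde P(k)$ has the law of $f_{\omega_{1:k}}(\widetilde P(0))$.*

*Proof:* Fix $k$ and follow the filter state into the past by setting $z_1=U$, $z_{i+1}=\sigma_{k-i}(z_i)$, and $\omega_i=\mathcal I_{k-i}^{z_i}$. Unwinding (3) gives $\widehat P_k^{\,U}=f_{\omega_{1:k}}(\widehat P_0)$. Different indices $i$ use different epochs, so $\omega_{1:k}$ has the law (5). For (4), take $z_i=\tilde z(k-i)$ instead. This reversed chain again has matrix $\overline A$ and uniform initial law, because $\overline A$ is symmetric. ∎

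## III. Main Results and Discussions

### A. Asymptotic Results for Finite $\gamma$

**Theorem 2.** *Under (S.1), (D.1), and (E.3), there is a probability measure $\mu^\gamma$ on $\mathbb S_+^M$ to which both $\widehat P_k^{\,U}$ and $\widetilde P(k)$ converge in law, for all initial conditions.*

This limit is the invariant measure of [1]. The proof, in Section IV-C, also gives the representation of $\mu^\gamma$ used later.

### B. Large Deviation Probabilities for the Family $\{\mu^\gamma\}$

Let $P^{\ast}$ be the fixed point of $f_\star$ in $\mathbb S_+^M$; its existence and uniqueness are part of Lemma 8. The upper and lower weights of a word of length $r$ are

$$\overline w(a)=\min_{(n_1,\dots,n_r)\in\mathcal P_r}\sum_{i=1}^r\overline q_{n_i}(a_i),\qquad \underline w(a)=\min_{(n_1,\dots,n_r)\in\mathcal P_r}\sum_{i=1}^r\underline q_{n_i}(a_i), \tag{6}$$

and the empty word has weight zero. The rate functions are

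$$\overline I(X)=\inf\{\overline w(a):f_a(P^{\ast})=X\},\qquad \underline I(X)=\inf\{\underline w(a):f_a(P^{\ast})=X\}. \tag{7}$$

**Theorem 3.** *Under (C.1), (S.1), (D.1), and (E.4), the functions $\overline I$ and $\underline I$ are good rate functions. For every closed $\Gamma\subset\mathbb S_+^M$ and every open $O\subset\mathbb S_+^M$,*

$$\limsup_{\gamma\to\infty}\frac1\gamma\ln\mu^\gamma(\Gamma)\le-\inf_{X\in\Gamma}\overline I(X), \tag{8}$$

$$\liminf_{\gamma\to\infty}\frac1\gamma\ln\mu^\gamma(O)\ge-\inf_{X\in O}\underline I(X). \tag{9}$$

*Remark 4.* This is the LD theorem of [1, Sec. III-B], with one necessary correction. The weights there are printed with paths of $\mathcal A$, although the feasible strings of [1, Sec. IV-A] use paths of $\overline A$, as we do. If the two matrices have the same support, the statements coincide. In general, every path of $\overline A$ is a path of $\mathcal A$, so (8) implies the printed upper bound. The printed lower bound can fail when the supports differ, as Section VI shows.

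*Remark 5.* A word with $f_a(P^{\ast})\ne P^{\ast}$ contains a letter other than $\star$, so $\overline I\ge\eta$ away from $P^{\ast}$. By (8), $\mu^\gamma\{\|X-P^{\ast}\|\ge\varepsilon\}\le e^{-\gamma\eta+o(\gamma)}$ for each $\varepsilon>0$. This recovers the convergence of $\mu^\gamma$ to the Dirac measure at $P^{\ast}$.

## IV. Some Intermediate Results

### A. Weights of Words

**Lemma 6.** *Let $a$ be a word, and let $w$ be either weight.*

*(i) $w(a)$ is at least $\eta$ times the number of letters of $a$ other than $\star$.*

*(ii) Every prefix of $a\star^\infty$ has weight at most $w(a)$.*

*(iii) We have*

$$-\underline w(a)\le\liminf_{\gamma\to\infty}\frac1\gamma\ln\mathbb P_\gamma[a]\le\limsup_{\gamma\to\infty}\frac1\gamma\ln\mathbb P_\gamma[a]\le-\overline w(a).$$

*Proof:* Part (i) follows from the choice of $\eta$. For (ii), truncate or prolong a minimizing path for $a$. Prolongation is possible because $\overline A$ is stochastic, and full letters cost nothing.

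For (iii), note that (5) is a finite sum of products $\prod_i q_{n_i}(a_i)$, with positive coefficients independent of $\gamma$. It lies between its largest term and a fixed multiple of that term. Now apply (2) to each factor. ∎

### B. Riccati Equation

**Lemma 7.** *Under (S.1) and (D.1), there is a constant $\kappa$ with the following property. If the block $\star^l$ occurs $m\ge1$ times in a word $a$, overlaps allowed, then*

$$0\preceq f_a(X)-f_a(0)\preceq\frac{\kappa}{m}\big(I_M+f_a(0)\big)\qquad\text{for all }X\in\mathbb S_+^M. \tag{10}$$

*Proof:* Completing the square in (1) gives

$$v^Tf_j(X)v=\min_u\big\{v^TQv+u^TR_ju+(F^Tv+C_j^Tu)^TX(F^Tv+C_j^Tu)\big\}.$$

Iterating along $a=a_1\cdots a_r$, we obtain

$$v^Tf_a(X)v=\min_{u_1,\dots,u_r}\big\{J+\xi_r^TX\xi_r\big\}, \tag{11}$$

where

$$\xi_0=v,\qquad \xi_k=F^T\xi_{k-1}+C_{a_k}^Tu_k,\qquad J=\sum_{k=1}^r\big(\xi_{k-1}^TQ\xi_{k-1}+u_k^TR_{a_k}u_k\big).$$

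The left inequality in (10) is immediate from (11). For the right one, we use each assumption once.

Since $C_n^TC_n\preceq C_\star^TC_\star$, assumption (D.1) makes $\sum_{i=0}^{l-1}(F^i)^TC_\star^TC_\star F^i$ invertible. So along the word $\star^l$ there are controls, linear in $v$, that give $\xi_l=0$. Their cost is a quadratic form in $v$ that does not involve $X$. Hence, for some constant $c$,

$$f_{\star^l}(X)\preceq cI_M\qquad\text{for all }X\in\mathbb S_+^M. \tag{12}$$

By (S.1), there is a matrix $K$ such that $G=F^T-K^TQ^{1/2}$ has spectral radius less than one. Along any word and for any controls,

$$\xi_k=\sum_{i=0}^kG^{k-i}e_i,\qquad\text{where } e_0=v \text{ and } e_k=K^TQ^{1/2}\xi_{k-1}+C_{a_k}^Tu_k \text{ for } k\ge1.$$

The finitely many $R_j$ are positive definite, so $\sum_{k=1}^r\|e_k\|^2$ is at most a fixed multiple of $J$. Since $\sum_i\|G^i\|<\infty$, Young's convolution inequality gives

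$$\sum_{k=0}^r\|\xi_k\|^2\le c'\big(\|v\|^2+J\big), \tag{13}$$

with $c'$ independent of the word, the controls, and $v$.

Now take controls that are optimal for $X=0$, so that $J=v^Tf_a(0)v$. There are $m$ indices $s$ with $a_{s+1}\cdots a_{s+l}=\star^l$. By (13), one of them satisfies $\|\xi_s\|^2\le c'(\|v\|^2+J)/m$. By (12), $f_a(X)=f_{a_1\cdots a_s}(Y)$ for some $Y\preceq cI_M$. Using the first $s$ controls in (11) for this shorter word, we get

$$v^Tf_a(X)v\le J+c\|\xi_s\|^2\le J+\frac{cc'}{m}\big(\|v\|^2+J\big).$$

This is (10) with $\kappa=cc'$. ∎

Let $D(a)$ be the closure of $f_a(\mathbb S_+^M)$. Let $\Omega_0\subset\Omega$ be the Borel set of sequences in which $\star^l$ occurs infinitely often.

**Lemma 8.** *For $\omega\in\Omega_0$, the sets $D(\omega_{1:r})$ decrease to a single point $\Phi(\omega)$, and their diameters tend to zero. The map $\Phi$ is continuous on $\Omega_0$. The operator $f_\star$ has a unique fixed point $P^{\ast}$, and*

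$$\Phi(a\star^\infty)=f_a(P^{\ast})\qquad\text{for every word }a. \tag{14}$$

*Proof:* The sets are nonempty, closed, and nested. By (10), they are bounded as soon as $\omega_{1:r}$ contains $\star^l$. Therefore the matrices $f_{\omega_{1:r}}(0)\in D(\omega_{1:r})$ stay bounded. Since $m\to\infty$ along $\omega$, (10) shows that the diameters tend to zero, and so the intersection is one point. The map $\Phi$ sends $[\omega_{1:r}]\cap\Omega_0$ into $D(\omega_{1:r})$, which proves continuity.

The point $P^{\ast}=\Phi(\star^\infty)=\lim_r f_{\star^r}(0)$ is fixed by the continuous map $f_\star$. Any fixed point lies in every $D(\star^r)$, so it equals $P^{\ast}$. Finally, $f_a(P^{\ast})$ lies in every $D(a\star^r)$, which gives (14). ∎

### C. Proof of Theorem 2

Given the chain $z$, disjoint blocks of $l$ letters are independent, and each equals $\star^l$ with probability at least $\min_n q_n(\star)^l>0$. The second Borel–Cantelli lemma gives $\mathbb P_\gamma(\Omega_0)=1$. By Lemma 8, almost surely $f_{\omega_{1:k}}(X)\to\Phi(\omega)$ uniformly in $X$. Proposition 1 now proves the theorem, with

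$$\mu^\gamma(B)=\mathbb P_\gamma\{\omega\in\Omega_0:\Phi(\omega)\in B\} \tag{15}$$

for Borel sets $B$. ∎

## V. LD for Invariant Measures: Proof of Theorem 3

### A. The Rate Functions

Let $(w,I)$ be either $(\overline w,\overline I)$ or $(\underline w,\underline I)$. For real $t$, put

$$E_t=\{\omega\in\Omega:\text{every prefix of }\omega\text{ has weight }w\text{ at most }t\}.$$

Its complement is a union of cylinders, so $E_t$ is compact. By Lemma 6(i), each element of $E_t$ has the form $a\star^\infty$ with $w(a)\le t$. Conversely, by Lemma 6(ii), every such sequence lies in $E_t$. Thus $E_t\subset\Omega_0$, and (14) gives

$$\{I<t\}\subset\Phi(E_t)\subset\{I\le t\}. \tag{16}$$

Each $\Phi(E_s)$ is compact because $\Phi$ is continuous on $\Omega_0$. Hence $\{I\le t\}=\bigcap_{s>t}\Phi(E_s)$ is compact, and $I$ is a good rate function.

### B. The LD Lower Bound

Let $a$ be any word with $f_a(P^{\ast})\in O$. By Lemma 8, $D(a\star^m)\subset O$ for some $m$, which does not depend on $\gamma$. Then (15) gives $\mu^\gamma(O)\ge\mathbb P_\gamma[a\star^m]$. By Lemma 6,

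$$\liminf_{\gamma\to\infty}\frac1\gamma\ln\mu^\gamma(O)\ge-\underline w(a\star^m)\ge-\underline w(a).$$

Taking the supremum over $a$ proves (9).

### C. The LD Upper Bound

Fix a real $t<\inf_\Gamma\overline I$. We claim that every $\omega\in\Omega$ has a prefix $a$ such that

$$\overline w(a)>t\qquad\text{or}\qquad D(a)\cap\Gamma=\emptyset. \tag{17}$$

If no prefix satisfies the first condition, then $\omega\in E_t$, and (16) gives $\overline I(\Phi(\omega))\le t$. So $\Phi(\omega)$ lies in the open complement of $\Gamma$. By Lemma 8, so does $D(\omega_{1:r})$ for large $r$. This proves the claim.

Since $\Omega$ is compact, finitely many cylinders $[a]$ satisfying (17) cover it, and this cover does not depend on $\gamma$. A cylinder with $D(a)\cap\Gamma=\emptyset$ contains no $\omega\in\Omega_0$ with $\Phi(\omega)\in\Gamma$. Let $L$ be the set of the remaining words in the cover, all of which have $\overline w(a)>t$. By (15),

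$$\mu^\gamma(\Gamma)\le\sum_{a\in L}\mathbb P_\gamma[a].$$

As $L$ is finite, Lemma 6(iii) gives $\limsup_{\gamma\to\infty}\frac1\gamma\ln\mu^\gamma(\Gamma)\le-t$. Letting $t$ increase to $\inf_\Gamma\overline I$ proves (8) and completes the proof of Theorem 3. ∎

## VI. An Example on the Choice of Paths

This section justifies the correction in Remark 4 and is not used in the proofs above.

Take three sensors with links $12$ and $23$, together with all self-loops. In each epoch, swap along one of the two links, chosen with equal probability. Then

$$\overline A=\frac12\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix}$$

satisfies (C.1), and $\overline A_{22}=0$ although $\mathcal A_{22}=1$.

For dissemination, use a Poisson number of activations with mean $\gamma$, applied in turn to the links $12,23,12,\dots$. At each activation, the two endpoints pool the current observations they hold. Three activations inform every sensor, so $q_n(j)\le(1+\gamma+\gamma^2/2)e^{-\gamma}$ for $j\ne\star$. Also $q_2(\{2\})=e^{-\gamma}$. The protocol assumptions of [1] therefore hold, and we may take $\underline q_2(\{2\})=1$.

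Let $M=1$, $F=Q=C_1=C_2=C_3=1$, $R_2=1$, and $R_1=R_3=1/2$. Then (S.1) and (D.1) hold, and

$$f_j(x)=1+\frac{x}{1+s_jx},\qquad s_j=\sum_{n\in j}R_n^{-1}.$$

The map $g=f_{\{2\}}$ is strictly increasing, with $g(1)=3/2$ and $g(3/2)=8/5$. Every other nonempty letter has $s_j\ge2$, and hence $f_j\le3/2$.

Almost surely no letter is empty. The letter $\{2\}$ arises only at sensor 2, so it never occurs twice in a row. It follows that $\Phi(\omega)\le8/5$ almost surely. Thus $\mu^\gamma(O)=0$ for $O=(8/5,\infty)$ and every $\gamma$.

On the other hand, $P^{\ast}>1$, so $g(g(P^{\ast}))\in O$. If paths of $\mathcal A$ were allowed in (6), the path $(2,2)$ would give the word $\{2\}\{2\}$ a lower weight of at most 2. The right side of (9) would then be at least $-2$, while its left side is $-\infty$.

## VII. Conclusions

The invariant measure of the M-GIKF is the image of an explicit law on observation histories under the map $\Phi$. Inequality (10) defines this map and makes it continuous at almost every history, as well as at every history of finite weight. With that in hand, the LD bounds and the goodness of the rate functions follow from the probabilities of finite words and the compactness of the space of histories.
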